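\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the optimal approximation order of piecewise constants on convex partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Davydov, Kozynenko and Skorokhodov that functions in $W^2_q(\Omega)$, $\Omega\subset\mathbb{R}^d$, are approximated in $L_p$ with order $\mathcal{O}\big(N^{-\frac{2}{d+1}}\big)$ by piecewise constants on $N$ convex cells. The domain is covered by $\mathcal{O}(n^d)$ balls of equal Sobolev energy, and each cell of their power diagram is cut into $n$ slices. The proof also weakens the hypothesis $\frac{2}{d+1}+\frac1p-\frac1q\geqslant0$ to the embedding condition $\frac2d+\frac1p-\frac1q\geqslant0$, with strict inequality if $p=\infty$. A separate short argument recovers the same order for the original dyadic algorithm under the original hypothesis.
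\end{abstract}

\section{Introduction}

The accuracy of piecewise polynomial approximation improves when the partition is chosen for the function at hand. The basic multivariate results are due to Birman and Solomyak~\cite{BS67}, who refined dyadic cubes according to the Sobolev energy they carry. For piecewise constants a further gain comes from thin convex cells aligned with the level sets of the function. The purpose of this paper is to simplify the proof of the main result of Davydov, Kozynenko and Skorokhodov~\cite{DKS}, which combines these two ideas.

Let $\Omega\subset\mathbb{R}^d$, $d\geqslant2$, be a bounded convex domain. In \cite{DKS} it is a cube, and all our cubes are open with edges parallel to the axes. A \emph{convex partition} of $\Omega$ is a finite family of disjoint open convex subsets, called \emph{cells}, that cover $\Omega$ up to a null set. For $1\leqslant p\leqslant\infty$ we put
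\[
E_N(f)_p:=\inf_s\|f-s\|_{L_p(\Omega)},
\]
where $s$ runs over the functions that are constant on each cell of some convex partition with at most $N$ cells.

We write $|A|$ for the Lebesgue measure of a set, and $|\nabla f|$, $|\nabla^2f|$ for the Euclidean norms of the gradient and the Hessian. Throughout, $1\leqslant q<\infty$ and $\frac1\infty:=0$. For $f$ in the Sobolev space $W^2_q(\Omega)$ and open $\omega\subset\Omega$, let
\[
\Phi(\omega):=|f|^q_{W^1_q(\omega)}+|f|^q_{W^2_q(\omega)},\qquad\text{where}\quad
|f|_{W^r_q(\omega)}:=\sum_{|{\bf k}|=r}\|D^{\bf k}f\|_{L_q(\omega)}.
\]
The letters $C$ and $c$ denote positive constants that depend only on $d,p,q,\Omega$ and may change from line to line. By translation invariance, they depend on a cube $\Omega$ only through $|\Omega|$.

On isotropic partitions the order $N^{-\frac1d}$ cannot be improved for smooth non-constant functions~\cite{D11}. Davydov~\cite{D11,D12}, and before him Kochurov~\cite{K95} for $d=2$, obtained the order $N^{-\frac2{d+1}}$ on convex partitions for $f\in W^2_p(\Omega)$. This is the saturation order, as shown in \cite{D12} for $p=\infty$ and by Kozynenko for $p<\infty$, see \cite[Section~1]{DKS}. The main result of \cite{DKS}, Theorem~3.2 there, is the estimate
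\begin{equation}\label{main}
E_N(f)_p\leqslant CN^{-\frac2{d+1}}\,\Phi(\Omega)^{\frac1q},\qquad f\in W^2_q(\Omega),\quad N\in\mathbb{N},
\end{equation}
on a cube, under the condition
\begin{equation}\label{old}
\frac2{d+1}+\frac1p-\frac1q\geqslant0.
\end{equation}
The proof in \cite{DKS} cuts each cube of an adaptive dyadic partition into a number of slices that depends on its size. It therefore needs a weighted extension of the Birman--Solomyak cell counting theorem, which is also the source of the restriction \eqref{old}.

Our proof (Theorem~\ref{thm1}) uses \emph{the same number of slices everywhere}. We split $\Omega$ into $\mathcal{O}(n^d)$ convex pieces, each lying in a ball of energy $n^{-d}$, and cut every piece into $n$ slices. All pieces then obey the same error bound, which adds up to $\mathcal{O}(n^{-2})$ on $\mathcal{O}(n^{d+1})$ cells. No recursive refinement or weighted count is needed, and the only facts quoted are the Poincar\'e inequality and the Sobolev embedding and extension theorems. The argument gives \eqref{main} whenever
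\begin{equation}\label{emb}
\frac2d+\frac1p-\frac1q\geqslant0,\qquad\text{with strict inequality if }p=\infty.
\end{equation}
Condition \eqref{old} implies \eqref{emb}. For the remaining parameters in \eqref{emb} only lower orders were obtained in \cite{DKS}, and the true order was left open.

The ingredients are known. Slicing orthogonally to the average gradient comes from \cite{D11,D12}, and Lemma~\ref{slice} is a form of the local estimate in \cite{DKS}. Besicovitch coverings~\cite{Bes45} by sets of equal mass were used in place of dyadic partitions by Rozenblum~\cite{Roz72} in spectral theory, and a similar greedy selection appears in \cite{KS}. For power diagrams, and the convex decomposition they induce on a union of balls, see \cite{Aur87,Ede95}. Isotropic approximation at the limiting Sobolev exponent was treated by means of dyadic rings in \cite{CDPX,Bru}. The contribution here is to combine the covering with its power diagram and with a fixed number of slices.

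Section~\ref{count} constructs the convex pieces, and Section~\ref{upper} completes the proof of \eqref{main}. Theorem~3.2 of \cite{DKS} also asserts that a particular dyadic algorithm attains the bound. Section~\ref{dyadic}, which is not needed for \eqref{main}, gives a short proof of that assertion.

\section{Cell counting}\label{count}

Let $B(x,r)$ be the open Euclidean ball with center $x$ and radius $r$. Denote by $\Omega^*$ the union of all open balls of unit volume centered in $\overline\Omega$. This is a bounded set.

\begin{lemma}\label{cover}
Let $\mu$ be a measure on $\mathbb{R}^d$ with a locally integrable density $w\geqslant1$, and let $0<\varepsilon\leqslant1$. Then there are balls $B_1,\dots,B_M$ and a convex partition $\{V_1,\dots,V_M\}$ of $\Omega$, possibly with empty cells, such that
\[
V_i\subset B_i,\qquad \mu(B_i)=\varepsilon,\qquad M\leqslant 3^d\mu(\Omega^*)/\varepsilon .
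\]
\end{lemma}

\begin{proof}
The function $r\mapsto\mu(B(x,r))$ increases continuously and strictly from $0$ to $\infty$, so it equals $\varepsilon$ at a unique radius $r(x)$. Since $B(x,r(x))\subset B(y,r(x)+|x-y|)$, we have $r(y)\leqslant r(x)+|x-y|$. Hence $r(\cdot)$ is continuous. As long as the compact set $\overline\Omega\setminus(B_1\cup\dots\cup B_{i-1})$ is non-empty, choose $x_i$ maximizing $r(\cdot)$ on it, and put $r_i:=r(x_i)$, $B_i:=B(x_i,r_i)$. Then $|x_i-x_j|\geqslant r_i\geqslant r_j$ for $i<j$.

If $y\in B_i\cap B_j$ with $i\ne j$, then $x_ix_j$ is strictly the longest side of the triangle $x_iyx_j$, so the angle at $y$ exceeds $\pi/3$. Thus the unit vectors pointing from $y$ to the centers of the balls that contain $y$ are at mutual distances greater than $1$. There are at most $3^d$ of them, because the balls of radius $\frac12$ around them are disjoint and lie in $B(0,\frac32)$. Moreover, $B_i\subset\Omega^*$ since $|B_i|\leqslant\varepsilon\leqslant1$. After $M$ steps we therefore have
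\[
M\varepsilon=\sum_{i=1}^M\mu(B_i)\leqslant3^d\mu(\Omega^*).
\]
So the selection stops, and at that point the balls cover $\overline\Omega$.

Now let $P_i(x):=|x-x_i|^2-r_i^2$, and take the cells of the power diagram,
\[
V_i:=\{x\in\Omega:\ P_i(x)<P_j(x)\text{ for all }j\ne i\}.
\]
The differences $P_i-P_j$, $i\ne j$, are non-constant affine functions, so the $V_i$ form a convex partition of $\Omega$. Any $x\in V_i$ lies in some ball $B_j$. Then $P_i(x)\leqslant P_j(x)<0$, which means that $x\in B_i$.
\end{proof}

\section{Upper estimate for $E_N(f)_p$}\label{upper}

We use three classical facts, in which $K$ is a bounded convex domain.
\begin{itemize}
\item[(P)] If $u\in W^1_q(K)$ has mean zero, then $\|u\|_{L_q(K)}\leqslant C(K,q)\|\nabla u\|_{L_q(K)}$ \cite[Section~7.8]{GT}.
\item[(S)] $W^2_q(K)$ embeds continuously in $L_p(K)$ under \eqref{emb}. Also, $W^1_q(\mathbb{R}^d)$ embeds continuously in $L_t(\mathbb{R}^d)$ if $q\leqslant t<\infty$ and $\frac1t\geqslant\frac1q-\frac1d$ \cite[Theorem~4.12]{AF}.
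\item[(E)] There is a bounded linear extension operator $W^2_q(K)\to W^2_q(\mathbb{R}^d)$ \cite[Chapter~VI, Theorem~5]{Stein}.
\end{itemize}

Let $K$ be a ball or a cube. By the \emph{$n$ slices} of $K$ we mean the $n$ open parts of equal width into which $K$ is cut by hyperplanes orthogonal to the average gradient ${\bf h}:=|K|^{-1}\int_K\nabla f$. If ${\bf h}=0$, any direction may be used.

\begin{lemma}\label{slice}
Assume \eqref{emb}, and let $n\in\mathbb{N}$, $1\leqslant t<\infty$. Let $K$ be a ball or a cube, and let $f\in W^2_q(K)$ with $|\nabla f|\in L_t(K)$. Then there is a function $s$, constant on each of the $n$ slices of $K$, such that
\begin{equation}\label{local}
\|f-s\|_{L_p(K)}\leqslant C\Big(|K|^{\frac2d+\frac1p-\frac1q}\|\nabla^2f\|_{L_q(K)}+\frac1n\,|K|^{\frac1d+\frac1p-\frac1t}\|\nabla f\|_{L_t(K)}\Big),
\end{equation}
where $C$ depends only on $d,p,q$.
\end{lemma}

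\begin{proof}
All three terms scale alike under dilations, so we may assume $|K|=1$. Let $\ell$ be the affine function with gradient ${\bf h}$ and the same mean as $f$. Then $f-\ell$ and its first derivatives have mean zero, and (S) and (P) give
\[
\|f-\ell\|_{L_p(K)}\leqslant C\|f-\ell\|_{W^2_q(K)}\leqslant C\|\nabla^2f\|_{L_q(K)}.
\]
On each slice let $s$ be any one value that $\ell$ takes there. Then $|\ell-s|\leqslant|{\bf h}|\operatorname{diam}(K)/n$, and $|{\bf h}|\leqslant\|\nabla f\|_{L_t(K)}$.
\end{proof}

\begin{theorem}\label{thm1}
Let $\Omega\subset\mathbb{R}^d$, $d\geqslant2$, be a bounded convex domain, and let $1\leqslant p\leqslant\infty$ and $1\leqslant q<\infty$ satisfy \eqref{emb}. Then for all $f\in W^2_q(\Omega)$ and $N\in\mathbb{N}$,
\[
E_N(f)_p\leqslant CN^{-\frac2{d+1}}\Big(|f|^q_{W^1_q(\Omega)}+|f|^q_{W^2_q(\Omega)}\Big)^{\frac1q}.
\]
\end{theorem}

\begin{remark}\rm
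For a cube and $p,q$ as in \eqref{old}, this is the estimate of \cite[Theorem~3.2]{DKS}, with a constant that likewise depends only on $d,p,q,|\Omega|$.
\end{remark}

\begin{proof}
Constant functions are trivial, so we may assume that $f$ has mean zero and $\Phi(\Omega)=1$. By (P) and (E), we may extend $f$ so that $\|f\|_{W^2_q(\mathbb{R}^d)}\leqslant C$. Define $t$ by
\[
\frac1t:=\min\Big\{\frac1q,\ \frac1d+\frac1p\Big\}.
\]
Then $q\leqslant t<\infty$, and $\frac1t\geqslant\frac1q-\frac1d$ by \eqref{emb}. Hence $\|\nabla f\|_{L_t(\mathbb{R}^d)}\leqslant C$ by (S), and the measure $\mu$ with density
\[
w:=1+|\nabla f|^t+|\nabla^2f|^q
\]
satisfies $\mu(\Omega^*)\leqslant C$.

Let $n\in\mathbb{N}$. Lemma~\ref{cover} with $\varepsilon=n^{-d}$ gives sets $V_i\subset B_i$, $i=1,\dots,M$, with $M\leqslant C_1n^d$, where $C_1=C_1(d,p,q,\Omega)$. Intersecting each $V_i$ with the $n$ slices of $B_i$, we obtain a convex partition of $\Omega$ with at most $C_1n^{d+1}$ cells. Let $s$ be equal on $V_i$ to the function that Lemma~\ref{slice} provides for $K=B_i$.

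Each of the numbers $|B_i|$, $\|\nabla f\|^t_{L_t(B_i)}$ and $\|\nabla^2f\|^q_{L_q(B_i)}$ is at most $\mu(B_i)=\varepsilon$, and both exponents of $|K|$ in \eqref{local} are non-negative. Therefore
\[
\|f-s\|_{L_p(V_i)}\leqslant C\Big(\varepsilon^{\frac2d+\frac1p}+\frac1n\,\varepsilon^{\frac1d+\frac1p}\Big)=2Cn^{-2-\frac dp}.
\]
Summing the $p$-th powers, or taking the maximum if $p=\infty$, we get
\[
\|f-s\|_{L_p(\Omega)}\leqslant CM^{\frac1p}n^{-2-\frac dp}\leqslant Cn^{-2}.
\]
If $N\geqslant C_1$, the theorem follows with $n=\big\lfloor(N/C_1)^{\frac1{d+1}}\big\rfloor$. If $N<C_1$, it follows from $E_N(f)_p\leqslant\|f\|_{L_p(\Omega)}\leqslant C$, which holds by (S).
\end{proof}

\section{The estimate on dyadic partitions}\label{dyadic}

In this section $\Omega$ is a cube, $h_\omega$ is the side length of a cube $\omega$, and \eqref{old} holds. Put
\[
\beta:=q\Big(\frac2{d+1}+\frac1p\Big)\geqslant1,\qquad
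\alpha:=\frac{(d+1)\beta}{d}-1,\qquad
g(\omega):=|\omega|^\alpha\Phi(\omega).
\]
In this notation, Algorithm~3.1 of \cite{DKS} reads as follows.

\begin{algorithm}\label{alg}
Start with $\square_0:=\{\Omega\}$. Given $\square_k$, set
\[
G_k:=\max_{\omega\in\square_k}g(\omega),\qquad N_k:=\sum_{\omega\in\square_k}h_\Omega/h_\omega,
\]
and form $\square_{k+1}$ by splitting every $\omega\in\square_k$ with $g(\omega)\geqslant2^{-d\alpha}G_k$ into $2^d$ equal cubes. Choose $m$ with $N_m\leqslant N<N_{m+1}$, and cut each $\omega\in\square_m$ into its $h_\Omega/h_\omega$ slices. On each slice let $s_N(f)$ be the mean value of $f$ there.
\end{algorithm}

\begin{theorem}[{\cite[Theorem~3.2]{DKS}}]\label{thm2}
Under \eqref{old}, for all $f\in W^2_q(\Omega)$ and $N\in\mathbb{N}$,
\[
\|f-s_N(f)\|_{L_p(\Omega)}\leqslant CN^{-\frac2{d+1}}\,\Phi(\Omega)^{\frac1q}.
\]
\end{theorem}

\begin{proof}
By homogeneity we may assume $\Phi(\Omega)=1$, so that $G_m>0$. The mean value approximates $f$ on a slice at most twice as badly as any other constant. Hence Lemma~\ref{slice}, with $t=q$ and $n=h_\Omega/h_\omega$, gives for $\omega\in\square_m$
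\[
\|f-s_N(f)\|_{L_p(\omega)}\leqslant Ch_\omega^{2+\frac dp-\frac dq}\Phi(\omega)^{\frac1q}=Ch_\omega^{-\frac1p}g(\omega)^{\frac1q}.
\]
Thus $\|f-s_N(f)\|_{L_p(\Omega)}\leqslant CN^{\frac1p}G_m^{\frac1q}$, and it remains to show that $G_m\leqslant CN^{-\beta}$.

Let $\nu$ be the measure on $\Omega$ with density $1+|\nabla f|^q+|\nabla^2f|^q$. Then $\nu(\Omega)\leqslant C$ and, since $\beta\geqslant1$,
\[
g(\omega)=h_\omega^\beta|\omega|^{\beta-1}\Phi(\omega)\leqslant C\big(h_\omega\nu(\omega)\big)^\beta.
\]
Let $S$ be the set of all cubes that are split on the way from $\square_0$ to $\square_{m+1}$. The sequence $G_k$ is non-increasing, so every $\omega\in S$ has $g(\omega)\geqslant2^{-d\alpha}G_m$, and hence $h_\omega\nu(\omega)\geqslant\lambda:=cG_m^{1/\beta}$.

The cubes of $S$ that contain a given point are nested, and $h_\omega\nu(\omega)$ at least doubles from each of them to the next larger one. Summing a geometric series under the integral, as is usual in stopping time arguments, we obtain
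\[
\sum_{\omega\in S}\frac1{h_\omega}=\int_\Omega\ \sum_{\omega\in S:\ x\in\omega}\frac{1}{h_\omega\nu(\omega)}\,{\rm d}\nu(x)\leqslant\frac{2\nu(\Omega)}\lambda .
\]
Every cube of $\square_{m+1}$ is one of the $2^d$ children of a cube in $S$. Therefore
\[
N<N_{m+1}\leqslant2^{d+1}h_\Omega\sum_{\omega\in S}\frac1{h_\omega}\leqslant CG_m^{-1/\beta}.\qedhere
\]
\end{proof}

\end{document}
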